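\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{The environment cost of a quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine how large a mixed environment must be to implement many
  uses of a quantum channel by one unitary. First, we give a
  single-letter formula for the optimal rate. Second, we deduce that
  Lloyd's conjectured bound holds asymptotically for all unital channels
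  and all qubit channels, but fails in every dimension above two. We also
  prove the conjecture of Terhal, Chuang, DiVincenzo, Grassl and Smolin
  that a qutrit environment implements any qubit channel exactly.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum computer that simulates an open system has to spend part of its
memory on the environment. A channel on a $d$-level system may need an
environment of dimension $d^2$ if that environment starts in a pure state.
Lloyd conjectured that an environment as large as the system is enough if
it may start in a mixed state~\cite{lloyd}. Terhal, Chuang, DiVincenzo,
Grassl and Smolin refuted this for one use of a qubit
channel~\cite{terhal}. Among the problems they left are:
\begin{itemize}
\item whether the bound is restored when many uses of a channel share one
  environment, which they ask for qubit Pauli channels, and what a mixed
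  environment gains in higher dimension;
\item their conjecture that a qutrit environment suffices for every qubit
  channel, with numerical evidence that its state may have rank two.
\end{itemize}

This article settles both. For the first we treat an arbitrary channel
$\Phi$ on a $d$-level system. Writing $\Phi^c$ for a complementary channel
and $S$ for the von Neumann entropy, put
\[
  C(\Phi) \;=\; \tfrac12 \max_\rho S(\Phi^c(\rho))
  \;+\; \tfrac12 \max_\rho \big[ S(\rho) - S(\Phi(\rho)) \big].
\]
The two maxima are taken separately. We prove:
\begin{itemize}
\item that the least environment implementing $\Phi^{\otimes n}$, to any
  fixed error $0<\varepsilon<1$ in diamond norm, has dimension
  $e^{nC(\Phi)+o(n)}$ (Theorem~\ref{thm:main});
\item that Lloyd's bound $C(\Phi)\le\log d$ holds whenever $\Phi$ is unital
  or $d=2$, and fails for some channel in each dimension $d\geq 3$
  (Proposition~\ref{prop:unital} and Theorem~\ref{thm:lloyd});
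\item that $n$ environment qubits implement $n\ge2$ uses of a Pauli channel
  with no error at all (Theorem~\ref{thm:pauli});
\item that a qutrit in a state of rank at most two implements any qubit
  channel exactly (Theorem~\ref{thm:qutrit}).
\end{itemize}

Section~\ref{sec:cost} establishes the formula, and Section~\ref{sec:lloyd}
contains the other results.

\paragraph{Earlier work}
The qutrit conjecture was verified for Pauli channels in~\cite{terhal}.
Zalka and Rieffel gave counterexamples to Lloyd's conjecture in higher
dimension~\cite{zalkarieffel}, and Narang and Arvind studied which qubit
channels admit a qubit environment~\cite{narangarvind}. A unital qubit
channel can be implemented with a maximally mixed environment of dimension
four~\cite{mullerhermesperry}, and even of dimension three~\cite{bala}.
For complete dephasing, a maximally mixed environment of dimension
$\lceil\sqrt d\,\rceil$ suffices~\cite{boes}. All of these concern exact
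implementation of a single channel.

\paragraph{Related work}
The first maximum in $C(\Phi)$ is the largest entropy
exchange~\cite{schumacher}. The second is the thermodynamic capacity of
Faist, Berta and Brand\~ao for a trivial Hamiltonian~\cite{faist}, and one
half of Proposition~\ref{prop:truncation} is a form of their universal
implementation theorem, for which we give a short direct proof. A sum of two
such maxima also arises from entanglement spread in the quantum reverse
Shannon theorem, when the shared entanglement is restricted to maximally
entangled states~\cite{reverseshannon}. There communication is counted and
local workspace is free, whereas here all workspace is counted and its state
is arbitrary. The random construction in Proposition~\ref{prop:oneshot} is an
operator norm version of the decoupling idea of~\cite{mother}. Other ways to
shrink the environment use a weaker norm~\cite{lancienwinter} or free
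classical randomness~\cite{wangsanders,kotowski}; we use neither.

\paragraph{Future work}
Our formula allows a small error. We do not determine the rate for exact
implementation of a general channel, for which $C(\Phi)$ is a lower bound,
nor the rate for errors $1\le\varepsilon<2$.

\section{Environment cost}
\label{sec:cost}

All Hilbert spaces are finite-dimensional, logarithms are natural, and
$\|\cdot\|$ is the operator norm. A \emph{channel} on $A$ is a completely
positive trace-preserving map from the operators on $A$ to themselves. The
diamond norm is normalised so that two channels are at distance at most $2$.
See~\cite{watrous} for standard facts about channels, entropy and typical
subspaces.

A linear map $W \colon A \to A\otimes X$ determines the completely positive
map $\Phi_W(\rho) = \Tr_X (W\rho W^\dag)$. Every channel $\Phi$ equals
$\Phi_V$ for an isometry $V$, called a \emph{dilation}, and then
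$\Phi^c(\rho)=\Tr_A(V\rho V^\dag)$.

\begin{lemma}\label{lem:dilation}
  Let $W,W' \colon A\to A\otimes X$ be contractions.
  \begin{enumerate}
  \item[(a)] If $J\colon X\to Y$ is an isometry, then
    $\Phi_{(1\otimes J)W}=\Phi_W$.
  \item[(b)] We have $\|\Phi_W-\Phi_{W'}\|_\diamond \le 2\|W-W'\|$.
  \item[(c)] If a linear map $Z$ satisfies $\|Z^\dag Z-1\|\le\gamma<1$,
    then $\|Z-Z_0\|\le\gamma$ for some isometry $Z_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is immediate. For (b), apply H\"older's inequality to
  $W\rho W^\dag-W'\rho W'^\dag=(W-W')\rho W^\dag+W'\rho(W-W')^\dag$, with a
  reference system attached. For (c), take $Z_0=Z(Z^\dag Z)^{-1/2}$.
\end{proof}

\begin{definition}\label{def:environment}
  An \emph{environment} of size $k$ for $A$ consists of a $k$-dimensional
  Hilbert space $K$, a state $\sigma$ on $K$, and a unitary $U$ on
  $A\otimes K$. It \emph{implements} the channel
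  \[
    \rho \longmapsto \Tr_K\big( U(\rho\otimes\sigma)U^\dag \big).
  \]
  We write $k_\varepsilon(\Phi)$ for the least size of an environment that
  implements a channel $\Psi$ with $\|\Psi-\Phi\|_\diamond\le\varepsilon$.
\end{definition}

Our plan for building an environment is as follows. Take a dilation $W$,
and embed its ancilla in a tensor product $K\otimes L$ by a map $J$. Then
turn the output $L$ into an input, which defines a map
$\widetilde U\colon A\otimes L\to A\otimes K$.
\[
  \begin{aligned}\begin{tikzpicture}[scale=.75]
    \draw (0,-1.3) -- (0,-.6);
    \draw (-.45,-.6) -- (-.45,1.2) node[above] {$A$};
    \draw (.55,-.6) -- (.55,.45);
    \draw (.3,.45) -- (.3,1.2) node[above] {$K$};
    \draw (1,.45) -- (1,1.2) node[above] {$L$};
    \node[draw,fill=white,minimum width=1.15cm] at (.05,-.6) {$W$};
    \node[draw,fill=white,minimum width=.9cm] at (.65,.45) {$J$};
  \end{tikzpicture}\end{aligned}
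  \quad=\quad
  \begin{aligned}\begin{tikzpicture}[scale=.75]
    \draw (-.45,-1.3) -- (-.45,1.2) node[above] {$A$};
    \draw (.45,1.2) node[above] {$K$} -- (.45,-.4)
      to[out=-90,in=-90,looseness=1.8] (1.35,-.4)
      -- (1.35,1.2) node[above] {$L$};
    \node[draw,fill=white,minimum width=1.15cm] at (0,.25) {$\widetilde U$};
  \end{tikzpicture}\end{aligned}
\]
The cup is a maximally entangled state, so discarding $L$ feeds a maximally
mixed state into $\widetilde U$. It therefore suffices to make both $J$ and
$\widetilde U$ nearly isometric. We will do so by choosing random signs,
using two known tail bounds.

\begin{theorem}[Tropp]\label{thm:tropp}
  Consider matrices with at most $N$ rows and at most $N$ columns, and let
  $u>0$.
  \begin{enumerate}
  \item[(a)] If $\sum_j B_j^\dag B_j\le v$ and $\sum_j B_jB_j^\dag\le v$, and
    $z_j$ are independent uniform signs, then
    $\Pr\big[\|\sum_j z_jB_j\|\ge u\big]\le 2Ne^{-u^2/(2v)}$.
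  \item[(b)] If $Y_j$ are independent Hermitian random matrices of mean
    zero, with $\|Y_j\|\le\Lambda$ and $\sum_j\mathbb{E}Y_j^2\le v$, then
    \[
      \Pr\Big[\big\|\textstyle\sum_jY_j\big\|\ge u\Big]
      \le 2N\exp\Big(-\dfrac{u^2/2}{v+\Lambda u/3}\Big).
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  See~\cite[Theorems~1.5 and~1.4]{tropp}.
\end{proof}

\begin{lemma}\label{lem:sampling}
  Let $B_1,\dots,B_m$ be matrices of one shape, with at most $N$ rows and
  columns. Suppose that $M=\sum_jB_j^\dag B_j\le 1$ and
  $\sum_jB_jB_j^\dag\le v$, where $v\ge1$. Put $\Gamma(z)=\sum_jz_jB_j$. If
  $0<\eta\le1$ and $k\ge 11\,v\,\eta^{-2}\log^2(8Nm/\eta)$, then there are
  $z^1,\dots,z^k\in\{\pm1\}^m$ with
  \[
    \Big\| \frac1k\sum_{\kappa=1}^k\Gamma(z^\kappa)^\dag\Gamma(z^\kappa)-M\Big\|
    \le\eta .
  \]
\end{lemma}
\begin{proof}
  For uniform $z$, the matrix $G=\Gamma(z)^\dag\Gamma(z)$ has mean $M$, and
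  $0\le G\le mM\le m$ by Cauchy--Schwarz. Put $\Lambda=2v\log(8Nm/\eta)$. By
  Theorem~\ref{thm:tropp}(a), the event $\|G\|\le\Lambda$ fails with
  probability at most $\eta/(4m)$. So the mean $M'$ of $G$ conditioned on
  this event satisfies $\|M-M'\|\le\eta/4$.

  Draw $z^1,\dots,z^k$ independently from the conditioned distribution, with
  corresponding matrices $G_\kappa$. Then $\|G_\kappa-M'\|\le\Lambda$ and
  $\mathbb{E}(G_\kappa-M')^2\le\Lambda M'\le\frac54\Lambda$. By
  Theorem~\ref{thm:tropp}(b),
  \[
    \Pr\Big[\big\|\textstyle\sum_\kappa(G_\kappa-M')\big\|\ge\frac34k\eta\Big]
    \le 2N\exp\Big(-\dfrac{3k\eta^2}{16\Lambda}\Big)<1 .
  \]
  Any outcome outside this event has the required property.
\end{proof}

\begin{proposition}\label{prop:oneshot}
  Let $V\colon A\to A\otimes X$ be a dilation of $\Phi$, let $D=\dim A$, and
  let $0<\eta\le\frac14$ and $t\geq1$. Suppose that
  $W\colon A\to A\otimes X_0$ is a contraction, for a subspace
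  $X_0\subseteq X$ of dimension $r$, such that $\|V-W\|\le\eta$ and
  $\Phi_W(1)\le t$. Then
  \[
    k_{10\eta}(\Phi)\le
    \big\lceil 22\,\sqrt{rt}\;\eta^{-2}\log^2(16Dr^3/\eta)\big\rceil .
  \]
\end{proposition}
\begin{proof}
  Write $W=\sum_{e=1}^rW_e\otimes\ket e$ in an orthonormal basis of $X_0$.
  Since $\Phi_W(1)=\sum_eW_eW_e^\dag\le r$, we may assume $t\le r$. Let $k$ be
  the stated bound and $s=\lceil\sqrt{r/t}\,\rceil$. Then $s\le r$ and
  $s\le k$, and both $st$ and $r/s$ are at most $2\sqrt{rt}$. Put
  $L=\mathbb{C}^s\subseteq K=\mathbb{C}^k$, and for $i\le s$ and $e\le r$
  define
  \[
    B_{ie}=\big(W_e\otimes\bra i\big)\oplus\big(s^{-1/2}\ket i\bra e\big)
    \;\colon\; (A\otimes L)\oplus X_0\to A\oplus L .
  \]
  These satisfy
  \[
    \sum_{i,e}B_{ie}^\dag B_{ie}=(W^\dag W\otimes1_L)\oplus1_{X_0},
    \qquad
    \sum_{i,e}B_{ie}B_{ie}^\dag=s\,\Phi_W(1)\oplus\tfrac rs\,1_L .
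  \]
  Thus Lemma~\ref{lem:sampling} applies with $v=2\sqrt{rt}$, $N=2Dr$ and
  $m=sr\le r^2$. With the signs it provides, set
  \[
    \widetilde U(x\otimes\ket i)
      =\frac1{\sqrt k}\sum_{\kappa,e}z^\kappa_{ie}\,W_ex\otimes\ket\kappa,
    \qquad
    J\ket e=\frac1{\sqrt{ks}}\sum_{\kappa,i}z^\kappa_{ie}\,\ket\kappa\otimes\ket i .
  \]
  The average in that lemma is exactly
  $\widetilde U^\dag\widetilde U\oplus J^\dag J$. As
  $\|W^\dag W-1\|\le2\eta$, we get
  $\|\widetilde U^\dag\widetilde U-1\|\le3\eta$ and $\|J^\dag J-1\|\le\eta$.
  Lemma~\ref{lem:dilation}(c) gives isometries $U_0$ and $J_0$ with
  $\|\widetilde U-U_0\|\le3\eta$ and $\|J-J_0\|\le\eta$.

  Extend $U_0\colon A\otimes L\to A\otimes K$ to a unitary on $A\otimes K$,
  and let $\sigma$ be maximally mixed on $L$. The channel implemented by this
  environment has the dilation $V'x=(U_0\otimes1_L)(x\otimes\Omega)$, where
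  $\Omega=s^{-1/2}\sum_i\ket i\otimes\ket i$. By construction
  \[
    (\widetilde U\otimes1_L)(x\otimes\Omega)=(1\otimes J)Wx ,
  \]
  so $\|V'-(1\otimes J_0)W\|\le4\eta$. Parts (a) and (b) of
  Lemma~\ref{lem:dilation} now yield
  $\|\Phi_{V'}-\Phi_W\|_\diamond\le8\eta$ and
  $\|\Phi_W-\Phi\|_\diamond\le2\eta$.
\end{proof}

For unital channels this already comes close to Lloyd's bound in a single use.

\begin{corollary}\label{cor:oneshot}
  For $0<\varepsilon<1$, every unital channel on $\mathbb{C}^d$, $d\geq 2$, has
  $k_\varepsilon(\Phi)=O\big(d\,\varepsilon^{-2}\log^2(d/\varepsilon)\big)$.
\end{corollary}
\begin{proof}
  Take $W=V$, $r\le d^2$, $t=1$ and $\eta=\varepsilon/10$.
\end{proof}

We turn to many uses of a channel. The parameters $r$ and $t$ will be
governed by the following two quantities.

\begin{definition}\label{def:cost}
  For a channel $\Phi$ on $A=\mathbb{C}^d$, put
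  \[
    E(\Phi)=\max_\rho S(\Phi^c(\rho)),
    \qquad
    T(\Phi)=\max_\rho\big[S(\rho)-S(\Phi(\rho))\big],
  \]
  where $\rho$ ranges over the states on $A$. The \emph{environment cost} of
  $\Phi$ is $C(\Phi)=\frac12\big(E(\Phi)+T(\Phi)\big)$.
\end{definition}

If $\psi$ purifies $\rho$, then
$S(\Phi^c(\rho))=S((\id\otimes\Phi)(\psi))$. So $E(\Phi)$ does not depend on
the dilation, and $E(\Phi)\le2\log d$. The maximally mixed input shows
$T(\Phi)\ge0$.

Fix $\Phi$ for the rest of this section, and abbreviate the three quantities
to $E$, $T$ and $C$. Choose a dilation $V\colon A\to B\otimes X$ in which
$B\subseteq A$ is the support of $\Phi(1)$ and $X$ is the support of
$\Phi^c(1)$. If $\rho$ is invertible, then $\Phi(\rho)$ is invertible on $B$
and $\Phi^c(\rho)$ is invertible on $X$.

The diamond norm tests all inputs, including entangled ones. We deal with
this by turning the two maxima into operator inequalities, because those pass
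to tensor powers.

\begin{lemma}\label{lem:tangent}
  For every $\delta>0$ there are $\alpha>0$ and invertible states $\omega$ on
  $X$ and $\rho$ on $A$ such that, with $\tau=\Phi(\rho)$,
  \begin{align}
    V^\dag(1\otimes\omega^{-\alpha})V &\le e^{\alpha(E+2\delta)},
      \label{eq:E}\\
    \rho^{-\alpha/2}\,V^\dag(\tau^{\alpha}\otimes1)V\,\rho^{-\alpha/2}
      &\le e^{\alpha(T+2\delta)}. \label{eq:T}
  \end{align}
\end{lemma}
\begin{proof}
  The function $S(\rho)-S(\Phi(\rho))+\frac\delta d\log\det\rho$ is smooth on
  the invertible states and tends to $-\infty$ at their boundary. Let $\rho$
  maximise it. The derivative vanishes in every traceless direction, so
  \[
    -\log\rho+V^\dag(\log\tau\otimes1)V+\tfrac\delta d\,\rho^{-1}=c\,1
  \]
  for a scalar $c$. Multiplying by $\rho$ and taking the trace gives
  $c=S(\rho)-S(\tau)+\delta\le T+\delta$. Hence
  $-\log\rho+V^\dag(\log\tau\otimes1)V\le T+\delta$. The same argument for a
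  maximiser $\rho'$ of $S(\Phi^c(\rho'))+\frac\delta d\log\det\rho'$ gives
  $-V^\dag(1\otimes\log\omega)V\le E+\delta$, where $\omega=\Phi^c(\rho')$.

  The left-hand sides of~\eqref{eq:E} and~\eqref{eq:T} are therefore at most
  $1+\alpha(E+\delta)+O(\alpha^2)$ and $1+\alpha(T+\delta)+O(\alpha^2)$.
  Any small enough $\alpha>0$ will do.
\end{proof}

\begin{proposition}\label{prop:truncation}
  For every $\delta>0$ there are subspaces $X_n\subseteq X^{\otimes n}$ and
  contractions $W_n\colon A^{\otimes n}\to A^{\otimes n}\otimes X_n$ such that
  $\|V^{\otimes n}-W_n\|\to0$ and
  \[
    \dim X_n\le e^{n(E+3\delta)},
    \qquad
    \Phi_{W_n}(1)\le(n+1)^{4d}\,e^{n(T+3\delta)} .
  \]
\end{proposition}
\begin{proof}
  Take $\alpha,\omega,\rho,\tau$ from Lemma~\ref{lem:tangent}. Let $Q$ be the
  spectral projection of $\omega^{\otimes n}$ for the eigenvalues that are at
  least $e^{-n(E+3\delta)}$. Its range $X_n$ has dimension at most
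  $e^{n(E+3\delta)}$. Since
  $1-Q\le e^{-\alpha n(E+3\delta)}(\omega^{-\alpha})^{\otimes n}$,
  inequality~\eqref{eq:E} gives
  \begin{equation}\label{eq:Q}
    \|(1\otimes(1-Q))V^{\otimes n}\|^2\le e^{-\alpha n\delta}.
  \end{equation}

  Next write spectral decompositions $\rho^{\otimes n}=\sum_ppP_p$ and
  $\tau^{\otimes n}=\sum_qqR_q$ over distinct positive eigenvalues. There are
  at most $\nu=(n+1)^{2d}$ pairs $(q,p)$, and $V^{\otimes n}$ is the sum of the
  maps $V_{qp}=(R_q\otimes1)V^{\otimes n}P_p$. We have
  \[
    (q/p)^{\alpha/2}\,V_{qp}
    =(R_q\otimes1)\big((\tau^{\alpha/2}\otimes1)V\rho^{-\alpha/2}\big)^{\otimes n}P_p ,
  \]
  so $\|V_{qp}\|^2\le(p/q)^\alpha e^{\alpha n(T+2\delta)}$ by~\eqref{eq:T}.
  Let $W'$ be the sum of those $V_{qp}$ with $q/p\le e^{n(T+3\delta)}$. Each
  omitted term has norm at most $e^{-\alpha n\delta/2}$. Together
  with~\eqref{eq:Q}, this shows that $W''=(1\otimes Q)W'$ satisfies
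  \[
    \|V^{\otimes n}-W''\|\le(1+\nu)\,e^{-\alpha n\delta/2}\longrightarrow0 .
  \]

  From $P_p\le\rho^{\otimes n}/p$ we obtain
  \[
    \Phi_{V_{qp}}(1)=R_q\,\Phi^{\otimes n}(P_p)\,R_q
    \le R_q\tau^{\otimes n}R_q/p\le q/p .
  \]
  By Cauchy--Schwarz, $W'W'^\dag\le\nu\sum V_{qp}V_{qp}^\dag$, summing over
  the retained pairs. Therefore
  $\Phi_{W''}(1)\le\Phi_{W'}(1)\le\nu^2e^{n(T+3\delta)}$. Finally
  $\|W''\|\to1$, so we may take $W_n=W''/\max(1,\|W''\|)$.
\end{proof}

For the lower bound we play two inputs against each other. An environment of
low entropy cannot produce enough noise on the first, and an environment of
high entropy has no room for what the channel removes from the second.

\begin{proposition}\label{prop:converse}
  Let $R<C$. If $\Psi$ is a channel on $A^{\otimes n}$ implemented by an
  environment of size $k\le e^{nR}$, then
  $\|\Psi-\Phi^{\otimes n}\|_\diamond\ge1-o(1)$ as $n\to\infty$, uniformly
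  in $\Psi$.
\end{proposition}
\begin{proof}
  Put $\theta=(E-T)/2$ and $\gamma=(C-R)/3$, so that
  \[
    R+\theta=E-3\gamma,\qquad R-\theta=T-3\gamma .
  \]
  Split the state of the environment as $\sigma=\sigma_1+\sigma_2$, where
  $\sigma_1$ collects the eigenvalues above $e^{-n\theta}$. Then
  $\rank\sigma_1\le e^{n\theta}$ and $\sigma_2\le e^{-n\theta}$.
  Correspondingly $\Psi=\Psi_1+\Psi_2$, where $\Psi_j$ is completely positive
  and multiplies traces by $p_j=\Tr\sigma_j$. Since $p_1+p_2=1$, it is enough
  to show that $\|\Psi-\Phi^{\otimes n}\|_\diamond\ge2p_j-o(1)$ for both $j$.

  Recall that the \emph{typical projection} of a state $\xi^{\otimes n}$ is
  its spectral projection for the eigenvalues between
  $e^{-n(S(\xi)+\gamma)}$ and $e^{-n(S(\xi)-\gamma)}$. It has rank at most
  $e^{n(S(\xi)+\gamma)}$ and probability $1-o(1)$.

  For $j=1$, choose a pure state $\psi$ such that $\xi=(\id\otimes\Phi)(\psi)$
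  has entropy $E$. Let $P$ project onto the support of
  $(\id\otimes\Psi_1)(\psi^{\otimes n})$. Then
  $\rank P\le k\rank\sigma_1\le e^{n(E-3\gamma)}$, so typicality gives
  $\Tr(P\xi^{\otimes n})\le e^{-2n\gamma}+o(1)$. On the other hand, $P$ has
  probability at least $p_1$ in the state $(\id\otimes\Psi)(\psi^{\otimes n})$.

  For $j=2$, choose $\rho$ with $S(\rho)-S(\Phi(\rho))=T$. Let $P$ be the
  typical projection of $\Phi(\rho)^{\otimes n}$, and let $\rho_n$ be the
  compression of $\rho^{\otimes n}$ to its own typical projection. Then
  \[
    \Tr\big(P\Psi_2(\rho_n)\big)
    =\Tr\big((P\otimes1_K)\,U(\rho_n\otimes\sigma_2)U^\dag\big)
    \le k\,(\rank P)\,\|\rho_n\|\,\|\sigma_2\| ,
  \]
  which is at most $e^{n(R-\theta-T+2\gamma)}=e^{-n\gamma}$. Hence $1-P$ has
  probability at least $p_2-o(1)$ in the state $\Psi(\rho^{\otimes n})$, and
  probability $o(1)$ in $\Phi(\rho)^{\otimes n}$.
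\end{proof}

\begin{theorem}\label{thm:main}
  For every channel $\Phi$ and every $0<\varepsilon<1$,
  \[
    \lim_{n\to\infty}\frac1n\log k_\varepsilon(\Phi^{\otimes n})=C(\Phi).
  \]
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:converse}, the lower limit is at least $C$. Given
  $\delta>0$, apply Proposition~\ref{prop:oneshot} to $\Phi^{\otimes n}$ for
  large $n$, with $\eta=\varepsilon/10$ and the map $W_n$ of
  Proposition~\ref{prop:truncation}. Then
  $\sqrt{rt}\le(n+1)^{2d}e^{n(C+3\delta)}$ and $\log(16Dr^3/\eta)=O(n)$. So
  the upper limit is at most $C+3\delta$.
\end{proof}

\begin{remark}
  Since $\varepsilon$ is arbitrary, the same rate is achieved with error
  tending to zero. The environments that achieve it start in a state that is
  maximally mixed on a subspace, so other spectra bring no advantage in rate.
  Moreover, exact implementations can be tensored, and hence
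  $k_0(\Phi)\ge e^{C(\Phi)}$.
\end{remark}

\section{Lloyd's conjecture}
\label{sec:lloyd}

By Theorem~\ref{thm:main}, a channel on $\mathbb{C}^d$ obeys Lloyd's bound
asymptotically precisely when $C(\Phi)\le\log d$. This section first examines
that inequality, and then turns to exact implementations for qubits.

\begin{proposition}\label{prop:unital}
  If $\Phi$ is unital, then $C(\Phi)=\frac12E(\Phi)\le\log d$. In particular,
  suppose that $\Phi(\rho)=\sum_ap_aU_a\rho U_a^\dag$ for a probability
  distribution $p$ and unitaries with $\Tr(U_a^\dag U_b)=d\,\delta_{ab}$. Then
  $C(\Phi)$ is half the Shannon entropy of $p$.
\end{proposition}
\begin{proof}
  Unital channels do not decrease entropy, so $T(\Phi)=0$. In the second case
  $\Phi^c(\rho)$ is the matrix with entries
  $\sqrt{p_ap_b}\,\Tr(U_a\rho U_b^\dag)$. Its diagonal is $p$, so its entropy
  is at most that of $p$, with equality for $\rho=1/d$.
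\end{proof}

This covers the Heisenberg channels singled out in~\cite{terhal}. Channels
that are not unital are more delicate, since $E$ and $T$ may be attained at
different inputs. For qubits the matter comes down to one inequality for the
binary entropy $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{lemma}\label{lem:binary}
  The function $g=e^h$ satisfies, for all $p_0,p_1,q\in[0,1]$,
  \[
    g(q)\,\big(g(p_0)+g(p_1)\big)\le4\,g\big((1-q)p_0+qp_1\big).
  \]
\end{lemma}
\begin{proof}
  We begin with three estimates.

  (i) The function $g^{9/4}$ is concave. Indeed, its second derivative has the
  sign of $h''+\frac94h'^2$, which equals $9u^2-4\cosh^2u$ at
  $p=1/(1+e^{2u})$. The minimum of $\cosh u-\frac32u$ occurs where
  $\sinh u=\frac32$. There $\cosh u=\frac12\sqrt{13}>1.8$ and $u<1.2$, so the
  minimum is positive.

  (ii) For $y\ge-\frac13$ we have $(1+y)^{9/4}\ge1+\frac94y+\frac43y^2$.
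  Indeed, by Taylor's formula
  \[
    \frac{(1+y)^{9/4}-1-\frac94y}{y^2}
    =\frac{45}{16}\int_0^1(1-u)(1+uy)^{1/4}\,du .
  \]
  This increases with $y$, and at $y=-\frac13$ it equals
  $4(\frac23)^{1/4}-\frac94>1.35$.

  (iii) For $0\le w\le\frac23$ we have $-\log(1-w)\le w+w^2$. Indeed,
  $w+w^2+\log(1-w)$ has derivative $w(1-2w)/(1-w)$, vanishes at $0$, and
  equals $\frac{10}9-\log3>0$ at $\frac23$.

  Now write $g(p_0)=c(1+y)$ and $g(p_1)=c(1-y)$. Since $1\le g\le2$, we have
  $|y|\le\frac13$. Put $x=2q-1$ and $w=\frac94xy-\frac43y^2$, so that
  $w\le\frac34-\frac4{27}<\frac23$. By (i) and (ii),
  \[
    g\big((1-q)p_0+qp_1\big)^{9/4}
    \ge c^{9/4}\big((1-q)(1+y)^{9/4}+q(1-y)^{9/4}\big)
    \ge c^{9/4}(1-w).
  \]
  Pinsker's inequality gives $g(q)\le2e^{-x^2/2}$. It therefore remains to
  prove that $1-w\ge e^{-9x^2/8}$. This is clear when $w\le0$, so assume $w>0$,
  and hence $y\neq0$. The quadratic form
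  $\frac12a^2-\frac{11}6ab+\frac{16}9b^2$ is positive definite. Evaluating it
  at $(a,b)=(w,y^2)$, and then using $y^2\le\frac19$, we find
  \[
    \tfrac{81}{16}x^2y^2=\big(w+\tfrac43y^2\big)^2
    \ge\tfrac92wy^2+\tfrac12w^2
    \ge\tfrac92y^2(w+w^2).
  \]
  Thus $\frac98x^2\ge w+w^2\ge-\log(1-w)$ by (iii).
\end{proof}

\begin{theorem}\label{thm:lloyd}
  Every qubit channel satisfies $C(\Phi)\le\log2$. For each $d\ge3$ there is a
  channel on $\mathbb{C}^d$ with $C(\Phi)>\log d$.
\end{theorem}
\begin{proof}
  Let $\Phi$ be a qubit channel, and let $\rho'$ attain $T(\Phi)$. Measuring
  the output of $\Phi$ in an eigenbasis of $\Phi(\rho')$ amounts to a
  measurement on the input with effects $M_1$ and $M_0=1-M_1$. Work in a basis
  of the input in which $M_1=\mathrm{diag}(p_0,p_1)$, and let $(1-q,q)$ be the
  diagonal of $\rho'$. Pinching does not decrease entropy, so
  \[
    T(\Phi)\le h(q)-h\big((1-q)p_0+qp_1\big).
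  \]
  Next let $\rho$ be any state, with diagonal $(w_0,w_1)$ and purification
  $\psi$. Pinching the output of $(\id\otimes\Phi)(\psi)$ in the same
  eigenbasis leaves two blocks. They have the spectra of
  $\rho^{1/2}M_j\rho^{1/2}$, and hence of $M_j^{1/2}\rho M_j^{1/2}$, for
  $j=0,1$. Pinching the latter matrices to their diagonals gives
  \[
    S(\Phi^c(\rho))\le h(w_1)+w_0h(p_0)+w_1h(p_1)
    \le\log\big(g(p_0)+g(p_1)\big),
  \]
  where the last step is Jensen's inequality. Lemma~\ref{lem:binary} now yields
  $E(\Phi)+T(\Phi)\le\log4$.

  For $d\ge3$ we use a channel similar to those of~\cite{zalkarieffel}. It
  measures the input in the basis $\ket1,\dots,\ket d$, outputs $\ket1$ on the
  first two outcomes, and outputs the maximally mixed state on the others.
  The uniform mixture of $\ket1$ and $\ket2$ shows $T(\Phi)\ge\log2$. For the
  input proportional to $\mathrm{diag}(1,1,d,\dots,d)$, the state
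  $(\id\otimes\Phi)(\psi)$ is maximally mixed on a subspace of dimension
  $2+d(d-2)$. Hence
  \[
    2C(\Phi)\ge\log\big(4+2d(d-2)\big)=\log\big(d^2+(d-2)^2\big)>2\log d .
    \qedhere
  \]
\end{proof}

So one environment qubit per use is asymptotically enough for every qubit
channel. By Proposition~\ref{prop:unital}, the completely depolarising channel
needs that much.

The question in~\cite{terhal} was asked for \emph{Pauli channels}
$\rho\mapsto\sum_{a=0}^3p_a\,\pi_a\rho\,\pi_a$, where
$(\pi_0,\pi_1,\pi_2,\pi_3)=(1,\mathsf X,\mathsf Y,\mathsf Z)$. For these,
neither a limit nor an error is needed.

\begin{theorem}\label{thm:pauli}
  For $n\ge2$, any tensor product of $n$ Pauli channels is implemented exactly
  by an environment of $n$ maximally mixed qubits.
\end{theorem}
\begin{proof}
  Let the $j$th channel have probabilities $p_{j,a}$. Index the environment
  qubits modulo $n$, and define operators on them by
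  \[
    F_{j,0}=1,\qquad F_{j,1}=\mathsf X_j,\qquad
    F_{j,2}=\mathsf X_j\mathsf Z_{j+1},\qquad F_{j,3}=\mathsf Z_{j+1}.
  \]
  Because $j+1\neq j$ modulo $n$, these are commuting Hermitian unitaries for
  each fixed $j$. Let $\pi_a^{(j)}$ act on the $j$th system qubit. Then the
  operators $\pi_a^{(j)}\otimes F_{j,a}$ for $a=1,2,3$ are anticommuting
  Hermitian unitaries, so
  \[
    U_j=\sqrt{p_{j,0}}\;1+i\sum_{a=1}^3\sqrt{p_{j,a}}\;\pi_a^{(j)}\otimes F_{j,a}
  \]
  is unitary. Up to a phase in each term, $U=U_1\cdots U_n$ is the sum of
  \[
    \sqrt{p_{1,a_1}\cdots p_{n,a_n}}\;
    (\pi_{a_1}\otimes\dots\otimes\pi_{a_n})\otimes F_{1,a_1}\cdots F_{n,a_n}
  \]
  over all $a_1,\dots,a_n$. The products $F_{1,a_1}\cdots F_{n,a_n}$ are, up to
  phases, the $4^n$ distinct Pauli strings. They are thus orthonormal for the
  normalised trace, and all cross terms vanish when the maximally mixed
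  environment is traced out.
\end{proof}

An environment of size $k$ yields at most $k^2$ Kraus operators, so this is
optimal whenever all $p_{j,a}$ are positive.

Lastly, we consider a single use of an arbitrary qubit channel. We need one
structural result.

\begin{theorem}[Ruskai--Szarek--Werner]\label{thm:rsw}
  Every qubit channel is of the form $\frac12(\Phi_1+\Phi_2)$ for qubit
  channels $\Phi_1$ and $\Phi_2$ with at most two Kraus operators each.
\end{theorem}
\begin{proof}
  See~\cite{rsw} or~\cite[Section~2]{ruskai}.
\end{proof}

\begin{theorem}\label{thm:qutrit}
  Every qubit channel is implemented exactly by an environment of size three
  whose state has rank at most two.
\end{theorem}
\begin{proof}
  Let $V_1,V_2\colon\mathbb{C}^2\to\mathbb{C}^2\otimes\mathbb{C}^2$ be dilations
  of the channels $\Phi_1,\Phi_2$ of Theorem~\ref{thm:rsw}. Consider
  $M\mapsto V_1^\dag(1\otimes M)V_2$ as a linear map from the $2\times2$
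  matrices to the $2\times2$ matrices modulo scalars. It goes from dimension
  four to dimension three, so its kernel is nonzero. After rescaling, we obtain
  $M$ with $\|M\|=1$ and $V_1^\dag(1\otimes M)V_2=c\,1$, where $0\le c\le1$.

  The matrix $\left(\begin{smallmatrix}1&M\\M^\dag&1\end{smallmatrix}\right)$ is
  positive semidefinite and singular, so it is the Gram matrix of four vectors
  in $\mathbb{C}^3$. That is, there are isometries
  $J_1,J_2\colon\mathbb{C}^2\to\mathbb{C}^3$ with $J_1^\dag J_2=M$. By
  Lemma~\ref{lem:dilation}(a), $W_j=(1\otimes J_j)V_j$ is again a dilation of
  $\Phi_j$, and $W_1^\dag W_2=c\,1$. The maps $W_\pm=\frac12(W_1\pm W_2)$
  therefore satisfy
  \[
    W_\pm^\dag W_\pm=\lambda_\pm1,\qquad W_+^\dag W_-=0,\qquad
    \Phi_{W_+}+\Phi_{W_-}=\tfrac12(\Phi_1+\Phi_2),
  \]
  where $\lambda_\pm=\frac12(1\pm c)$. Choose orthonormal vectors $\ket\pm$ in
  $\mathbb{C}^3$. The assignment
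  $x\otimes\ket\pm\mapsto\lambda_\pm^{-1/2}W_\pm x$, with the minus case omitted
  if $\lambda_-=0$, is an isometry. Extend it to a unitary on
  $\mathbb{C}^2\otimes\mathbb{C}^3$. Together with the state
  $\sigma=\lambda_+\ket+\bra++\lambda_-\ket-\bra-$, it implements
  $\Phi_{W_+}+\Phi_{W_-}$.
\end{proof}

Size two does not suffice for the two-Pauli channel~\cite{terhal}, so three is
the least size that serves for all qubit channels.

\end{document}
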